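\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the spectral inequality\\ for degenerate operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract .- We give a short real-variable proof of the Buffe--Phung spectral inequality for $-\frac{d}{dx}\left(x^{\alpha}\frac{d}{dx}\right)$ on $(0,1)$. It rests on Hardy's inequality and Lagrange interpolation. The proof gives the exponent $1/2$ for all $\alpha\in[0,2)$, with an explicit constant, on any observation set of positive measure.

\bigskip

R\'{e}sum\'{e} .- Nous donnons une preuve courte de l'in\'{e}galit\'{e} spectrale de Buffe et Phung, fond\'{e}e sur l'in\'{e}galit\'{e} de Hardy et l'interpolation de Lagrange. Elle fournit l'exposant $1/2$, avec une constante explicite, pour tout ensemble d'observation de mesure strictement positive.

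\section{Introduction and main results}

This note shows that the Lebeau--Robbiano spectral inequality for the model degenerate operator on $(0,1)$ can be proved by one-variable calculus. For $\alpha\in[0,2)$, the operator acts in $L^{2}(0,1)$ and is given by
\[
\left\{
\begin{array}{l}
\mathcal{P}=-\frac{d}{dx}\left(x^{\alpha}\frac{d}{dx}\right),\\[3pt]
D(\mathcal{P})=\left\{\vartheta\in H_{\alpha}^{1}(0,1);\ \mathcal{P}\vartheta\in L^{2}(0,1)\text{ and }\mathrm{BC}_{\alpha}(\vartheta)=0\right\}.
\end{array}
\right.
\]
Here $H_{\alpha}^{1}(0,1)$ consists of the functions $\vartheta\in L^{2}(0,1)$, locally absolutely continuous on $(0,1]$, such that $\int_{0}^{1}x^{\alpha}|\vartheta'|^{2}<\infty$ and $\vartheta(1)=0$. The condition at the degenerate endpoint is
\[
\mathrm{BC}_{\alpha}(\vartheta)=
\begin{cases}
\vartheta_{|_{x=0}}\,, & \text{for }\alpha\in[0,1),\\
(x^{\alpha}\vartheta')_{|_{x=0}}\,, & \text{for }\alpha\in[1,2).
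\end{cases}
\]
This operator is self-adjoint and positive, and its resolvent is compact (see \cite{CMV}, \cite{BP}). We write $0<\lambda_{1}\leq\lambda_{2}\leq\cdots$ for its eigenvalues and $\{\Phi_{j}\}_{j\geq1}$ for a corresponding orthonormal basis of real eigenfunctions. We prove the following estimate.

\bigskip

Theorem 1.1 .- \textit{Let $\omega\subset(0,1)$ be a measurable set of measure $|\omega|>0$, and let $C=32e/|\omega|^{2}$. Then}
\[
\sum_{\lambda_{j}\leq\Lambda}|a_{j}|^{2}\leq\left(\frac{C}{2-\alpha}\right)^{C+\frac{16\sqrt{\Lambda}}{2-\alpha}}\int_{\omega}\Big|\sum_{\lambda_{j}\leq\Lambda}a_{j}\Phi_{j}\Big|^{2}
\]
\textit{for all $\alpha\in[0,2)$, all $\Lambda>0$ and all real numbers $a_{j}$.}

\bigskip

Since $\sqrt{\Lambda}\leq1+\Lambda^{\sigma}$ for $\sigma\geq1/2$, the constant is at most $C'e^{C'\Lambda^{\sigma}}$ for every such $\sigma$, with $C'=C'(\alpha,|\omega|)$. Theorem 1.1 therefore contains the theorem of Buffe and Phung \cite[Theorem 1.1]{BP}. There $\omega$ is open, $\sigma=3/4$ for $\alpha\neq1$, and $\sigma=3/(2\gamma)$ with any $\gamma\in(0,2)$ for $\alpha=1$.

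\bigskip

We know of two earlier proofs. Both add a variable and study the elliptic operator $-\partial_{s}^{2}+\mathcal{P}$, following Lebeau and Robbiano \cite{LR}. The proof in \cite{BP} combines a Carleman estimate adapted to the degeneracy with classical Carleman estimates away from it. Buffe, Phung and Slimani \cite{BPS} later reached the exponent $\sigma=1/2$ for open $\omega$, with the constant $Ce^{C\sqrt{\Lambda}/(2-\alpha)^{2}}$. They use a gap estimate for the eigenvalues, a lower bound for each eigenfunction on $\omega$, a biorthogonal family for the moment method, and a Carleman interpolation inequality. None of these tools is needed below. As $\lambda_{1}$ is bounded from below uniformly in $\alpha$ (see \cite[(1.2)]{BPS}), Theorem 1.1 also recovers their bound, with $(2-\alpha)^{-1}\ln\frac{4}{2-\alpha}$ in place of $(2-\alpha)^{-2}$.

\bigskip

Our argument runs as follows. In the variable $t=x^{2-\alpha}$, and after division by a power of $x$, the first derivative of $u$ is a Hardy average of $\mathcal{P}u$. Each further differentiation produces an average of smaller norm. For a sum of eigenfunctions, the $n$-th derivative is thus of size $(c\Lambda)^{n}/n!$ on the whole interval. Interpolating at $n$ points of $\omega$ leaves a relative error of about $(c\Lambda)^{n}/(n!)^{2}$, which can be absorbed when $n$ is a large multiple of $\sqrt{\Lambda}$.

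\bigskip

Several of these ideas have earlier sources. The route from a Bernstein inequality to a spectral inequality is that of Kovrijkine \cite{K}; see \cite{ES} for an abstract version. For $-d^{2}/dx^{2}$ on an interval, Green, Le Balc'h, Martin and Orsoni \cite[Section 3.2]{GLMO} follow this route with an elementary Remez-type estimate derived from \cite{NSV}. Our Lemma 2.3 is a weighted estimate of the same classical kind. The change of variable is suggested by the expression of $\Phi_{j}$ through Bessel functions (see \cite{Gu}, \cite{Mo}), although we do not use that expression. Ghobber and Jaming \cite{GJ} work in the same variable for the Fourier--Bessel transform on the half-line. They deduce from Plancherel's theorem a Bernstein inequality whose weight depends on the order of the derivative. What we add is Theorem 2.1, a Bernstein inequality on $(0,1)$ with a fixed weight, obtained directly from the boundary condition.

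\bigskip

Section 2 states the key inequalities and contains the whole proof of Theorem 1.1. Section 3 explains briefly how the control results of \cite{BP} are recovered.

\section{Key inequalities}

Throughout, $\|\cdot\|$ is the norm of $L^{2}(0,1)$ and $\mathcal{X}_{\Lambda}=\mathrm{span}\{\Phi_{j};\ \lambda_{j}\leq\Lambda\}$. The elements of $\mathcal{X}_{\Lambda}$ are smooth on $(0,1)$, where the equation $\mathcal{P}\Phi_{j}=\lambda_{j}\Phi_{j}$ is a regular linear differential equation. By orthonormality,
\begin{equation}
\mathcal{P}u\in\mathcal{X}_{\Lambda}\quad\text{and}\quad\|\mathcal{P}u\|\leq\Lambda\|u\|\qquad\text{for all }u\in\mathcal{X}_{\Lambda}. \label{stable}
\end{equation}
Set
\[
\kappa=2-\alpha,\qquad\beta=\max(1-\alpha,0),\qquad\nu=\frac{|1-\alpha|}{2-\alpha},
\]
so that $\kappa(\nu+1)=2\beta+1$. For functions $u$ and $g$ on $(0,1)$, define $\widetilde{u}$ and $\|g\|_{\nu}$ by
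\[
u(x)=\sqrt{\kappa}\,x^{\beta}\,\widetilde{u}(x^{\kappa}),\qquad\|g\|_{\nu}^{2}=\int_{0}^{1}|g(t)|^{2}\,t^{\nu}dt.
\]
If $t=x^{\kappa}$, then $t^{\nu}dt=\kappa x^{2\beta}dx$. Hence $\|\widetilde{u}\|_{\nu}=\|u\|$.

We first state the inequalities. The three lemmas and Theorem 2.1 are proved at the end of the section.

\subsection{Hardy averages and the boundary condition}

For an integer $k\geq0$ and a function $g$ with $\|g\|_{\nu}<\infty$, put
\[
H_{k}g(t)=\int_{0}^{1}s^{\nu+k}g(st)\,ds=t^{-\nu-k-1}\int_{0}^{t}s^{\nu+k}g(s)\,ds.
\]
By the Cauchy--Schwarz inequality the integrals converge absolutely, so $H_{k}g$ is continuous on $(0,1)$. The first lemma is a form of Hardy's classical inequality.

\bigskip

Lemma 2.1 .- \textit{We have $\|H_{k}g\|_{\nu}\leq\frac{2}{k+1}\|g\|_{\nu}$. If moreover $g\in C^{1}(0,1)$ and $\|g'\|_{\nu}<\infty$, then $(H_{k}g)'=H_{k+1}(g')$.}

\bigskip

The two boundary conditions at $x=0$ lead to the same identity. After it, no case distinction on $\alpha$ is needed.

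\bigskip

Lemma 2.2 .- \textit{For all $u\in\mathcal{X}_{\Lambda}$, we have $(\widetilde{u})'=-\kappa^{-2}H_{0}\big(\widetilde{\mathcal{P}u}\big)$.}

\subsection{Bernstein inequality up to the degeneracy}

Iterating the two lemmas bounds the derivatives $\widetilde{u}^{(n)}$ of $\widetilde{u}$.

\bigskip

Theorem 2.1 .- \textit{Let $\mu=2\Lambda/\kappa^{2}$. For all $u\in\mathcal{X}_{\Lambda}$ and all integers $n\geq0$,}
\[
\|\widetilde{u}^{(n)}\|_{\nu}\leq\frac{\mu^{n}}{n!}\|u\|.
\]

\subsection{Interpolation inequality for a sum of eigenfunctions}

The next lemma does not involve $\mathcal{P}$.

\bigskip

Lemma 2.3 .- \textit{Let $n\geq2$, $\delta\in(0,1]$, and $0<t_{1}<\dots<t_{n}<1$ with $t_{i+1}-t_{i}\geq\delta/n$. For all real $g\in C^{n}(0,1)$,}
\[
\|g\|_{\nu}\leq\left(\frac{2e}{\delta}\right)^{n}\max_{i}|g(t_{i})|+\frac{t_{1}^{-\nu/2}}{(n-1)!}\|g^{(n)}\|_{\nu}.
\]

\bigskip

Corollary 2.1 .- \textit{Let $n$, $\delta$ and the $t_{i}$ be as in Lemma 2.3, with $n\geq8\sqrt{\Lambda}/\kappa$. For all $u\in\mathcal{X}_{\Lambda}$,}
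\[
\|u\|\leq\left(\frac{2e}{\delta}\right)^{n}\max_{i}|\widetilde{u}(t_{i})|+t_{1}^{-\nu/2}\,2^{-n}\|u\|.
\]

Proof .- Apply Lemma 2.3 to $g=\widetilde{u}$ and use Theorem 2.1. Since $n!\geq(n/e)^{n}$, $\mu\leq n^{2}/32$ and $e^{2}<8$,
\[
\frac{\mu^{n}}{(n-1)!\,n!}\leq n\left(\frac{e^{2}\mu}{n^{2}}\right)^{n}\leq n4^{-n}\leq2^{-n}. \tag*{$\Box$}
\]

\subsection{Proof of Theorems 1.1 and 2.1}

\subsubsection{Proof of the spectral inequality}

Let $u=\sum_{\lambda_{j}\leq\Lambda}a_{j}\Phi_{j}$ and $r=|\omega|/4\leq1/4$. Let $n$ be the least integer with
\[
n\geq8\sqrt{\Lambda}/\kappa+\log_{2}(1/r).
\]
In particular $n\geq2$ and $2^{-n}\leq r$.

\bigskip

\textit{Step 1: Choice of the points.} By Chebyshev's inequality, the set
\[
A=\left\{x\in\omega\cap(r,1);\ |u(x)|\leq r^{-1/2}\|u\|_{L^{2}(\omega)}\right\}
\]
has measure at least $|\omega|-r-r=2r$. It therefore meets at least $2n$ of the intervals $[kr/n,(k+1)r/n)$, $k=0,1,\dots$ Picking a point of $A$ in every second one of those it meets, we get $x_{1}<\dots<x_{n}$ in $A$ with $x_{i+1}-x_{i}\geq r/n$.

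Let $t_{i}=x_{i}^{\kappa}$. On $(r,1)$, each of $x^{\kappa-1}$, $x^{\kappa\nu}$ and $x^{\beta}$ is at least $r$, because the three exponents are at most $1$. Hence
\[
t_{i+1}-t_{i}\geq\frac{\kappa r^{2}}{n},\qquad t_{1}^{\nu}\geq r,\qquad|\widetilde{u}(t_{i})|\leq(\kappa r^{3})^{-1/2}\|u\|_{L^{2}(\omega)}.
\]

\textit{Step 2: Absorption.} Apply Corollary 2.1 with $\delta=\kappa r^{2}$. Since $C=2e/r^{2}$, we have $2e/\delta=C/\kappa$. Also $t_{1}^{-\nu/2}2^{-n}\leq r^{1/2}\leq1/2$, so the last term is absorbed by the left-hand side. After squaring,
\[
\sum_{\lambda_{j}\leq\Lambda}|a_{j}|^{2}=\|u\|^{2}\leq\frac{4}{\kappa r^{3}}\left(\frac{C}{\kappa}\right)^{2n}\|u\|_{L^{2}(\omega)}^{2}\leq\left(\frac{C}{\kappa}\right)^{2n+2}\|u\|_{L^{2}(\omega)}^{2}.
\]
Finally $C/\kappa\geq1$ and $2n+2\leq16\sqrt{\Lambda}/\kappa+2\log_{2}(1/r)+4\leq16\sqrt{\Lambda}/\kappa+C$. \hfill$\Box$

\subsubsection{Proof of Theorem 2.1}

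The case $n=0$ is the identity $\|\widetilde{u}\|_{\nu}=\|u\|$. Suppose that the estimate holds up to order $n$ for every element of $\mathcal{X}_{\Lambda}$. Let $u\in\mathcal{X}_{\Lambda}$ and $g=\widetilde{\mathcal{P}u}$. By (\ref{stable}) the hypothesis applies to $\mathcal{P}u$, so $g,g',\dots,g^{(n)}$ have finite norm. By Lemma 2.1 we may differentiate the identity of Lemma 2.2 $n$ times, which gives $\widetilde{u}^{(n+1)}=-\kappa^{-2}H_{n}(g^{(n)})$. Therefore
\[
\|\widetilde{u}^{(n+1)}\|_{\nu}\leq\frac{2}{\kappa^{2}(n+1)}\,\frac{\mu^{n}}{n!}\|\mathcal{P}u\|\leq\frac{\mu^{n+1}}{(n+1)!}\|u\|. \tag*{$\Box$}
\]

\subsubsection{Proof of Lemma 2.1}

For $s\in(0,1)$, a change of variable gives $\|g(s\,\cdot)\|_{\nu}\leq s^{-(\nu+1)/2}\|g\|_{\nu}$. By Minkowski's integral inequality,
\[
\|H_{k}g\|_{\nu}\leq\|g\|_{\nu}\int_{0}^{1}s^{k+(\nu-1)/2}ds=\frac{2}{2k+\nu+1}\|g\|_{\nu}\leq\frac{2}{k+1}\|g\|_{\nu}.
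\]
For the second claim, let $0<a<b<1$. The function $H_{k+1}(|g'|)$ is continuous on $[a,b]$, so Fubini's theorem applies and
\[
\int_{a}^{b}H_{k+1}(g')\,dt=\int_{0}^{1}s^{\nu+k}\big(g(sb)-g(sa)\big)\,ds=H_{k}g(b)-H_{k}g(a). \tag*{$\Box$}
\]

\subsubsection{Proof of Lemma 2.2}

Let $W=x^{\alpha+2\beta}(x^{-\beta}u)'$. Since either $\beta=0$ or $\alpha+\beta=1$,
\[
W=x^{\beta}(x^{\alpha}u')-\beta u\qquad\text{and}\qquad W'=-x^{\beta}\mathcal{P}u.
\]
Moreover $W(x)\to0$ as $x\to0$. For $\alpha\geq1$ this is the boundary condition. For $\alpha<1$ we have $\beta>0$ and $u(0)=0$, while $x^{\alpha}u'$ is bounded because its derivative $-\mathcal{P}u$ is integrable. Thus $W(x)=-\int_{0}^{x}y^{\beta}\mathcal{P}u(y)\,dy$. With $t=x^{\kappa}$, this equality reads
\[
\kappa^{3/2}\,t^{\nu+1}(\widetilde{u})'(t)=-\kappa^{-1/2}\int_{0}^{t}s^{\nu}\,\widetilde{\mathcal{P}u}(s)\,ds. \tag*{$\Box$}
\]

\subsubsection{Proof of Lemma 2.3}

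Let $M=\max_{i}|g(t_{i})|$, and let
\[
p(t)=\sum_{i=1}^{n}g(t_{i})\prod_{j\neq i}\frac{t-t_{j}}{t_{i}-t_{j}}
\]
be the Lagrange polynomial of $g$. Since $|t_{i}-t_{j}|\geq|i-j|\delta/n$ and $n^{n-1}/(n-1)!\leq e^{n}$,
\begin{equation}
\|p\|_{\nu}\leq\sup_{(0,1)}|p|\leq M\sum_{i=1}^{n}\frac{(n/\delta)^{n-1}}{(i-1)!\,(n-i)!}=M\frac{(2n/\delta)^{n-1}}{(n-1)!}\leq M\left(\frac{2e}{\delta}\right)^{n}. \label{lagrange}
\end{equation}
Now put $R=g-p$ and $q(s)=\prod_{i=1}^{n-1}(s-t_{i})$. Fix $t\in(0,1)$ distinct from the $t_{i}$, and let $m=\min(t,t_{1})$. The function $R$ vanishes at $t_{1},\dots,t_{n}$, and the function $R-\frac{R(t)}{q(t)}q$ vanishes at $t,t_{1},\dots,t_{n-1}$. By Rolle's theorem there are $\eta,\xi\in(m,1)$ with
\[
R^{(n-1)}(\eta)=0,\qquad R^{(n-1)}(\xi)=(n-1)!\,\frac{R(t)}{q(t)}.
\]
Using $|q(t)|\leq1$, $R^{(n)}=g^{(n)}$ and $m\geq t\,t_{1}$, we get
\[
(n-1)!\,|R(t)|\leq\int_{m}^{1}|g^{(n)}|\leq m^{-\nu/2}\|g^{(n)}\|_{\nu}\leq(t\,t_{1})^{-\nu/2}\|g^{(n)}\|_{\nu}.
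\]
Hence $(n-1)!\,\|R\|_{\nu}\leq t_{1}^{-\nu/2}\|g^{(n)}\|_{\nu}$. Together with (\ref{lagrange}), this proves the lemma. \hfill$\Box$

\section{Applications of the spectral inequality}

Let $\omega$ be open and nonempty, and let $T>0$. Buffe and Phung derive their control results for $y'+\mathcal{P}y=0$ from two abstract theorems, which we do not reprove. By \cite[Theorem 3.4]{BP}, a spectral inequality with some exponent $\sigma\in(0,1)$ implies null controllability at time $T$ with controls in $L^{2}(\omega\times E)$, for any $E\subset(0,T)$ of positive measure. By \cite[Theorem 3.5]{BP}, it also implies stabilization in time $T$ by impulse feedback on $\omega$, provided that $\dim\mathcal{X}_{\Lambda}\leq c\Lambda^{1/\rho}$ for some $c,\rho>0$ and all $\Lambda>0$.

Theorem 1.1 supplies the first hypothesis with $\sigma=1/2$. Corollary 2.1 supplies the second with $\rho=2$. Indeed, let $n$ be the least integer with $n\geq\max(2,8\sqrt{\Lambda}/\kappa)$, and fix $t_{1}<\dots<t_{n}$ in $(0,1)$ with $t_{1}^{\nu}\geq1/4$. If $u\in\mathcal{X}_{\Lambda}$ and $\widetilde{u}$ vanishes at these points, then $\|u\|\leq\frac{1}{2}\|u\|$, so $u=0$. Thus $\dim\mathcal{X}_{\Lambda}\leq n\leq2+8\sqrt{\Lambda}/\kappa$, while $\mathcal{X}_{\Lambda}=\{0\}$ for $\Lambda<\lambda_{1}$. Theorems 1.2 and 1.3 of \cite{BP} therefore follow without Carleman estimates or Bessel functions.

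\end{document}
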